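# Sharp limits on strain-induced broadening of the Drude peak by resonant defects in graphene

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strain gain of the Drude peak width in graphene is calculated exactly, to leading order in the defect concentration, for an adsorbed orbital with any bonding geometry. The gain is a sinusoidal function of the scattering phase, which yields sharp upper and lower bounds. If the adsorbate level follows the deformation potential of the host, the largest gain known so far grows only as $\ln(t/|E_F|)$, where $t$ is the hopping and $E_F$ the Fermi energy. We trace this slow growth to bonding on a single sublattice. The largest gain grows as $t/|E_F|$ for bridge adatoms and as $(t/|E_F|)^3$ for hollow-site adatoms, and the first law extends to general resonant defects. At the experimental doping and 300 K, bridge adatoms reach 14.7% per 1% of strain, against 6.1% for top adatoms and a measured 13.4%. We also obtain sharp thermal ceilings for the contribution of the deformation potential.

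## I. Introduction

Strain offers a reversible way to control the electronic properties of graphene, and the far-infrared response is particularly sensitive to it. Chhikara *et al.* [1] found that uniaxial strain $\varepsilon$ increases the Drude width $\Gamma$ at constant Drude weight. At room temperature and $|E_F|=0.23$ eV, they measured the gain $\varkappa=\partial\ln\Gamma/\partial\varepsilon=13.4\pm0.7$. This number is the percentage change of the width per 1% of strain.

Shubnyi, Sharapov and Skrypnyk [2] proposed that the effect comes from the strain shift of an impurity resonance. Shubnyi, Skrypnyk, Sharapov and Loktev [3] extended this idea to adatoms and included the deformation potential. For hole doping, they estimated the largest gain at fixed $E_F$ as

$$
\varkappa_{\rm m}\approx\frac{2\beta}{\pi}\ln\frac{W}{|E_F|}-\frac{W^2\,\Delta\alpha}{\pi t_h^2|E_F|},\qquad W^2=\sqrt3\,\pi t^2 . \tag{1}
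$$

Here $\beta$ is the Grüneisen parameter, $t_h$ is the adatom hybridization, and $\Delta\alpha$ is the difference between the deformation potentials of host and adatom. Their largest gains were 8 for $\Delta\alpha=0$ and 15 for $\Delta\alpha=-2.5$ eV. The latter fell to 8 at fixed carrier number.

Equation (1) is a zero-temperature estimate for a defect attached to one carbon atom. Its second term contains an unknown parameter and diverges for weak binding.

Other bonding geometries are well studied in unstrained graphene. References [4,5] treat resonances in the top, bridge and hollow positions, and Ref. [4] notes that the last two are especially sensitive to the adatom parameters. Basko [6] classified the low-energy resonances of general short-range defects. Adatoms on strained graphene have been considered in transport simulations [7] and in the theory of indirect exchange [8]. To our knowledge, the gain has not been obtained beyond single-site defects.

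The aim of this work is to replace Eq. (1) by an attained bound for every bonding geometry, to show that other geometries exceed it, and to include temperature. Sections II and III define the model and its strain dependence. Section IV relates the width to the host Green's function. Section V contains the results, and Sec. VI summarizes them.

## II. Models

The host is described by the nearest-neighbor Hamiltonian $H_0=-t\sum_{\langle ij\rangle}(|i\rangle\langle j|+{\rm H.c.})$ on $N$ carbon sites. We set $\hbar=1$ and count energies from the Dirac point. Each adsorbate adds a Fano–Anderson term

$$
H_d=E_0|d\rangle\langle d|+t_h\big(|d\rangle\langle\phi|+|\phi\rangle\langle d|\big), \tag{2}
$$

where $|\phi\rangle$ is any real normalized combination of finitely many carbon orbitals. Three choices are of special interest:

- **Top:** $|\phi\rangle=|A\rangle$, the case of Ref. [3].
- **Bridge:** $|\phi\rangle=(|A\rangle+|B\rangle)/\sqrt2$ on one bond.
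- **Hollow:** the uniform combination of the six orbitals of a hexagon.

The Lifshitz impurity of strength $V_L$ is the limit $t_h\to\infty$ of the top case at fixed $-t_h^2/E_0=V_L$. More general defects are treated in Sec. V D.

The defects are distributed independently, with concentration $c$ per carbon atom. Orientations related by $120^\circ$ rotations are equally populated, and the defects do not move under strain.

## III. Uniaxially strained graphene

### A. Reduction to a dilation

A strain tensor $\bar\varepsilon$ changes the hopping along the bond $\mathbf a_n$ to $t(1-\beta\,\hat{\mathbf a}_n\cdot\bar\varepsilon\cdot\hat{\mathbf a}_n)$. Let $X(\bar\varepsilon)$ be a polarization-averaged quantity, such as the width measured in Ref. [1]. The zero-temperature widths defined below are differentiable in $\bar\varepsilon$ for $0<|E_F|<t$, where the Fermi line is regular.

A $120^\circ$ rotation $O$ preserves the lattice and the defect ensemble, so $X(O\bar\varepsilon O^T)=X(\bar\varepsilon)$. The term linear in strain is therefore the same for the three rotated tensors, and hence for their mean $\tfrac12({\rm tr}\,\bar\varepsilon)\mathbb 1$.

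Thus, to first order, uniaxial strain acts on $X$ exactly as a dilation,

$$
H_0\to\lambda H_0,\qquad \lambda=1-b\varepsilon,\qquad b=\beta/2 . \tag{3}
$$

As in Ref. [3], we take Poisson's ratio $\nu=0$. A nonzero value multiplies every gain by $1-\nu$.

### B. Strain effect on the defects and the Fermi level

Under the dilation, the level measured from the shifted Dirac point and the hybridization become

$$
E_0\to E_0-\Delta\alpha\,\varepsilon,\qquad t_h\to t_h(1-\eta\varepsilon). \tag{4}
$$

We take $|\phi\rangle$ to be unchanged, which symmetry guarantees for the three positions above. Reference [3] corresponds to $\eta=0$.

The Fermi energy changes as

$$
E_F\to E_F(1-s\varepsilon). \tag{5}
$$

Case (i), fixed Drude weight, has $s=0$. Case (ii), fixed carrier number, has $s=b$, because the carrier number depends only on $E_F/\lambda$ when $c\to0$.

## IV. Methods

### A. Host Green's function

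Let $\hat g(E)=(E+i0-H_0)^{-1}$. We define

$$
g_\phi=\langle\phi|\hat g|\phi\rangle=R_\phi-iI_\phi,\qquad \zeta=g_\phi(0). \tag{6}
$$

After the dilation, $g_\phi$ becomes $g_\phi^\varepsilon(E)=\lambda^{-1}g_\phi(E/\lambda)$.

For the top position we omit the index $\phi$. The lattice Green's function [9] has the expansion

$$
g=R-iI=-\frac{2EL}{W^2}-i\frac{\pi|E|}{W^2},\qquad L=\ln\frac{3t}{|E|}, \tag{7}
$$

with relative corrections of order $E^2/t^2$. More generally, the spectral density between two fixed sites is $|E|$ times a smooth function near $E=0$. Hence the matrix elements of $\hat g(E)-\hat g(0)$ and of $E\hat g'(E)$ are $O(|E|L)$.

The diagonal element of $(E-H_0)\hat g=1$ reads $Eg+3t\,g_{AB}=1$. For the bridge position this gives the exact relation

$$
g_{\rm br}=g+g_{AB}=\frac1{3t}+\Big(1-\frac{E}{3t}\Big)g . \tag{8}
$$

For the hollow position, put $\gamma_k=\sum_ne^{i\mathbf k\cdot\mathbf a_n}$. At $E=0$, $\hat g$ vanishes within a sublattice. Between sublattices it equals the Brillouin zone average of $e^{i\mathbf k\cdot\mathbf r}/(t\gamma_k)$.

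For opposite corners of a hexagon, $\mathbf r=-2\mathbf a_1$, this is the average of $xy/[t(1+x+y)]$ over two independent phase factors $x$ and $y$. Averaging over $y$ gives $x/t$ if $|1+x|<1$ and zero otherwise. Averaging over $x$ then gives $-\sqrt3/(2\pi t)$. The hexagon has 12 ordered pairs of neighbors and 6 ordered opposite pairs.

The form factor $\phi_k=\sqrt N\langle k|\phi\rangle$ of the hexagon obeys $|\phi_k|^2=\tfrac13|\gamma_k|^2[1-{\rm sgn}E\,\cos(3\arg\gamma_k)]$. The cosine averages to zero on the Fermi line as $E\to0$. Therefore

$$
\zeta_{\rm hol}=\frac1t\Big(\frac23-\frac{\sqrt3}{2\pi}\Big),\qquad I_{\rm hol}\simeq\frac{|E|^3}{3\sqrt3\,t^4}. \tag{9}
$$

### B. Scattering by one defect

Eliminating $|d\rangle$ gives the $T$ matrix $\mathcal T=|\phi\rangle\langle\phi|/F$, where

$$
F=\frac{E-E_0}{t_h^2}-g_\phi=I_\phi(\cot\delta+i). \tag{10}
$$

As $E_0$ runs over the real axis, the scattering phase $\delta$ takes every value in $(0,\pi)$ once.

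### C. Relationship between the Drude width and the scattering rate

To leading order in $c$, transport obeys the Boltzmann equation with the exact one-defect $T$ matrix [10]. The transition rates are
$w_{kk'}=2\pi cN\,\overline{|\langle k'|\mathcal T|k\rangle|^2}\,\delta(E_k-E_{k'})$,
where the bar denotes the average over orientations. All exact statements below refer to this limit.

A peak of weight $\mathcal D$ has two natural widths. They are defined by its height, $\sigma(0)=\mathcal D/(\pi\Gamma_{\rm dc})$, and by its tail, ${\rm Re}\,\sigma\simeq\mathcal D\Gamma_{\rm tail}/(\pi\omega^2)$. With $p=-\partial f/\partial E$ for the Fermi function $f$, the Boltzmann equation gives

$$
\Gamma_{\rm tail}=\frac{\sum_{kk'}p(E_k)\,w_{kk'}|\mathbf v_k-\mathbf v_{k'}|^2}{2\sum_kp(E_k)|\mathbf v_k|^2}. \tag{11}
$$

For the model (2), $\phi$ is real, so $|\phi_k|^2$ is even in $\mathbf k$. The velocity is odd, and the in-scattering term of the current vanishes. Each state therefore relaxes at the rate $2c\,\overline{|\phi_k|^2}I_\phi/|F|^2$. At zero temperature, Eq. (11) becomes

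$$
\Gamma(E)=\frac{2c\,K(E)\,I_\phi(E)}{|F(E)|^2}, \tag{12}
$$

where $K$ is the mean of $\overline{|\phi_k|^2}$ over the Fermi line with weight $|\mathbf v_k|^2$. Dilation does not change the Bloch functions, so it replaces $K(E)$ by $K(E/\lambda)$.

For the top position, $|\phi_k|^2=1$. For the bridge position, the Schrödinger equation at site $A$ gives $N\sum_n{\rm Re}\,\psi_A^*\psi_{B_n}=-E/t$. Hence $\overline{|\phi_k|^2}=K=1-E/3t$ at every point of the Fermi line.

In these two cases $I_\phi=KI$, the zero-temperature peak is a single Lorentzian, and both widths equal $\Gamma(E_F)$. For other defects, $\Gamma$ means $\Gamma_{\rm tail}$.

## V. Results

In Secs. V A–V D the temperature is zero and $E=E_F$. Unless stated otherwise, $\eta=0$ from Sec. V B onward.

### A. Exact gain and its sharp envelope

By Eqs. (3)–(6), $dg_\phi^\varepsilon/d\varepsilon=bg_\phi+(b-s)Eg_\phi'$. Differentiating Eq. (10) then gives $dF/d\varepsilon=2\eta F-Z$, where

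$$
Z=(b-2\eta)\,g_\phi+(b-s)\,Eg_\phi'+\frac{sE-\Delta\alpha}{t_h^2}. \tag{13}
$$

The logarithmic derivative of Eq. (12) is

$$
\varkappa=b+(b-s)E\Big(\frac{K'}{K}+\frac{I_\phi'}{I_\phi}\Big)-4\eta+2\,{\rm Re}\frac ZF .
$$

We now use two identities:

$$
\frac2F=\frac{1-e^{-2i\delta}}{iI_\phi},\qquad 
\frac{{\rm Im}Z}{I_\phi}=-(b-2\eta)-(b-s)\frac{EI_\phi'}{I_\phi}.
$$

The terms containing $I_\phi'$ cancel from the constant part, and we obtain

$$
\varkappa=C+\frac{|Z|}{I_\phi}\sin(2\delta-\arg Z),\qquad C=(b-s)\frac{EK'}{K}-2\eta . \tag{14}
$$

The level $E_0$ enters only through $\delta$. The gain therefore lies between

$$
\boxed{\;\varkappa_\pm=C\pm\frac{|Z|}{I_\phi}\;} \tag{15}
$$

and these values are reached at $\delta=\tfrac12\arg Z\pm\pi/4 \pmod\pi$. If this phase is zero, the bound is approached as $|E_0|\to\infty$.

Equations (14) and (15) hold on the lattice for every $\phi$ and $t_h$. They require neither a narrow resonance nor a low-energy expansion.

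### B. Top position

Here $C=0$. For hole doping, Eq. (7) gives in cases (i) and (ii), respectively,

$$
\varkappa_\pm=\pm\sqrt{\beta^2+\Big[\frac{2\beta}{\pi}\Big(L-\frac12\Big)-\frac{W^2\Delta\alpha}{\pi t_h^2|E|}\Big]^2}, \tag{16}
$$

$$
\varkappa_\pm=\pm\sqrt{\frac{\beta^2}{4}+\Big[\frac{\beta L}{\pi}-\frac{W^2(\Delta\alpha+b|E|)}{\pi t_h^2|E|}\Big]^2}. \tag{17}
$$

Equation (1) is the leading-logarithm form of Eq. (16). The limit $\delta\to0$ of Eq. (14) recovers the Born value $\varkappa=\beta$ of Ref. [3].

For $\Delta\alpha=0$, Eq. (16) contains no defect parameter. No Lifshitz impurity or top adatom can then exceed this logarithmic bound.

### C. Bridge and hollow positions

The logarithm appears because $g(0)=0$. When $\zeta\neq0$, the numerator of Eq. (15) stays finite as $E\to0$, while the denominator vanishes.

For the bridge position, Eqs. (8) and (13) give

$$
\frac{Z}{I_{\rm br}}=\frac{b}{(3t-E)I}+\frac{(b+C)g+(b-s)Eg'}{I}+\frac{sE-\Delta\alpha}{t_h^2KI}, \tag{18}
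$$

with $C=-(b-s)E/(3t-E)$. The first term has no counterpart in Eq. (1). For $\Delta\alpha=0$ it dominates at low doping:

$$
\varkappa_\pm\simeq\pm\frac{\beta}{2\sqrt3}\,\frac{t}{|E_F|}. \tag{19}
$$

This law is the same in cases (i) and (ii). Unlike the second term of Eq. (1), it needs no mismatch of deformation potentials and survives for arbitrarily strong binding. For $t_h=2t$, a top adatom would need $\Delta\alpha\approx-5.4$ eV to imitate it.

For the hollow position with $\Delta\alpha=0$, we have $Z\to b\zeta_{\rm hol}$ and $C=O(1)$. Equation (9) then yields

$$
\varkappa_\pm\simeq\pm\beta\Big(\sqrt3-\frac{9}{4\pi}\Big)\Big(\frac{t}{|E_F|}\Big)^3 . \tag{20}
$$

The hollow resonance has a width of at most order $|E_F|^3/t^2$. Equation (20) applies only when $k_BT$, $\Gamma$ and the strain shift of the level are all smaller than this width. The bridge position is thus the more practical one.

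### D. Defects of general structure

The law $1/|E_F|$ is not specific to Eq. (2). Consider a defect with the potential $\hat P\hat Y^{-1}\hat P^T$ on finitely many carbon sites. The matrices $\hat P$ and $\hat Y=\hat Y^T$ are real and smooth in $E$ and $\varepsilon$. This form covers several adsorbate orbitals, shifted site energies, modified bonds and their combinations. The $T$ matrix is

$$
\mathcal T=\hat P\hat M^{-1}\hat P^T,\qquad \hat M=\hat Y-\hat P^T\hat g\hat P .
$$

We assume a simple resonance near the Dirac point. This means that the real matrix $\hat M_0=\hat M|_{E=\varepsilon=0}$ has one small eigenvalue, with unit eigenvector $\chi$, while its other eigenvalues stay away from zero. We also assume that $\phi=\hat P\chi$ overlaps the Dirac-point states, so that $I_\phi$ is of order $|E|$. Define

$$
m=\chi^T\hat M\chi=I_\phi(\cot\delta+i),\qquad \Lambda=-\chi^T\partial_\varepsilon\hat M\chi\,\big|_{E=0}.
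$$

Let $E\to0$ with the small eigenvalue tuned to keep $\delta$ fixed. Error terms are written in units $t=1$.

By Sec. IV A, $\hat M-\hat M_0=O(|E|L)$. The elements of $\hat M$ that connect $\chi$ to its orthogonal complement are of this order, and the complementary block has a bounded inverse. Block inversion therefore changes $m$ by $O(E^2L^2)$ and $\chi$ by $O(|E|L)$. Since $|m|$ is of order $|E|$,

$$
\hat M^{-1}=\frac{\chi\chi^T}{m}+O(L^2).
$$

Substituting this into $d\hat M^{-1}=-\hat M^{-1}(d\hat M)\hat M^{-1}$ gives

$$
\frac{d\hat M^{-1}}{d\varepsilon}=\frac{\Lambda\,\chi\chi^T}{m^2}+O\Big(\frac{L^2}{|E|}\Big).
$$

The width (11), which includes in-scattering, is a Hermitian quadratic form in $\hat M^{-1}$. Its coefficients and their strain derivatives are $O(c|E|)$. Its value on $\chi\chi^T$ is $2cKI_\phi$, which is of exactly that order. Hence

$$
\varkappa=2\,{\rm Re}\frac{\Lambda}{m}+O(L^2)=\frac{\Lambda}{I_\phi}\sin2\delta+O(L^2). \tag{21}
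$$

The attainable gain thus grows as $1/|E_F|$ whenever $\Lambda\ne0$.

If the defect parameters do not depend on strain, then

$$
\Lambda=b\zeta=-b\langle\psi|H_0|\psi\rangle,\qquad \psi=\hat g(0)\phi .
$$

The coefficient is set by the hopping energy of the zero-energy resonance $\psi$. That energy vanishes when $\psi$ occupies one sublattice, as it does for the defects of Refs. [2,3].

### E. Finite temperature

Consider top or bridge adatoms in case (i), with the chemical potential held at $E_F$ and $k_BT\ll|E_F|$. We use the low-energy forms $\mathcal D(E)\propto|E|$ and $I^\varepsilon=I/\lambda^2$. The thermal integrals are restricted to $|E|<t$, and the exponentially small weight outside is dropped.

The inverse width $1/\Gamma_{\rm dc}$ is the average of $1/\Gamma(E)$ with weight $p\mathcal D$. Equation (12) gives

$$
\Gamma_{\rm dc}^{-1}\propto\lambda^2\int dE\,p(E)\,K^{-2}(E/\lambda)\,|F|^2 .
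$$

Let $\langle\cdot\rangle$ denote the normalized average with weight $p/K^2$, and put $\ell=2b(1+EK'/K)$. Then

$$
\varkappa_{\rm dc}=\frac{\langle\ell|F|^2+2\,{\rm Re}\,F^*Z\rangle}{\langle|F|^2\rangle}. \tag{22}
$$

Write $F=z+F_0$ with $z=\langle{\rm Re}F\rangle$. The function $F_0$ does not depend on $E_0$, whereas $z$ takes all real values. Define

$$
\Omega^2=\langle|F_0|^2\rangle,\qquad n=\langle\ell\,{\rm Re}F_0+{\rm Re}Z\rangle,
$$

$$
J=\frac{\langle(\ell-\langle\ell\rangle)|F_0|^2+2\,{\rm Re}\,F_0^*Z\rangle}{2\Omega^2}.
$$

The substitution $z=\Omega\cot\vartheta$ turns Eq. (22) into
$\langle\ell\rangle+J(1-\cos2\vartheta)+(n/\Omega)\sin2\vartheta$.
The sharp envelope at finite temperature is therefore

$$
\varkappa_\pm(T)=\langle\ell\rangle+J\pm\sqrt{J^2+n^2/\Omega^2}. \tag{23}
$$

To evaluate it, let $\Theta^2=\pi^2k_B^2T^2/3$ be the variance of $p$, and let $q=t_h^{-2}-R_\phi'$. We use the Sommerfeld expansion and omit terms of relative order $\Theta^4/E_F^4$ and $\Theta^2/(t|E_F|)$. This gives

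$$
\begin{aligned}
\Omega^2&\simeq I_\phi^2(1+\Theta^2/E_F^2)+\Theta^2q^2,\\
n&\simeq{\rm Re}Z+\tfrac12\Theta^2\,{\rm Re}Z'',\\
J\Omega^2&\simeq I_\phi\,{\rm Im}Z\,(1+\Theta^2/E_F^2)+\Theta^2q\,{\rm Re}Z',
\end{aligned} \tag{24}
$$

with all functions taken at $E_F$.

### F. Thermal ceilings for the deformation potential

By Eq. (4), the part of the gain proportional to $\Delta\alpha$ is $\varkappa^{(\alpha)}=-\Delta\alpha\,\partial\ln\Gamma/\partial E_0$. For top adatoms at $T=0$, its maximum diverges as $t_h\to0$. Temperature removes this divergence for both widths.

**The dc width.** Since $\Gamma_{\rm dc}^{-1}\propto z^2+\Omega^2$ and $\partial z/\partial E_0=-t_h^{-2}$, we have

$$
\Big|\frac{\partial\ln\Gamma_{\rm dc}}{\partial E_0}\Big|\le\frac{1}{t_h^2\Omega}.
$$

The function $R(E)$ of Eq. (7) decreases for $|E|<t$, so its covariance with $E$ is nonpositive. Consequently $t_h^4\Omega^2\ge{\rm Var}(E-t_h^2R)\ge\Theta^2$, and

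$$
|\varkappa^{(\alpha)}_{\rm dc}|\le\frac{\sqrt3\,|\Delta\alpha|}{\pi k_BT}. \tag{25}
$$

Equality is approached for $t_h\to0$ and $E_0=E_F\pm\Theta$.

**The tail width.** Equation (12) can be written as $\Gamma(E)=2\pi ct_h^2\rho(E)$. Here $\rho$ is the normalized spectral density of the adatom Green's function $G=1/(t_h^2F)$, including any bound states. Thus $\Gamma_{\rm tail}\propto\int u\rho\,dE$ with $u=p(E)|E|$.

The identity $\partial G/\partial E_0=G^2$ implies the Daleckii–Krein formula [11]

$$
\frac{\partial}{\partial E_0}\int u\rho\,dE=\iint\frac{u_x-u_y}{x-y}\,\rho(x)\rho(y)\,dx\,dy, \tag{26}
$$

where $u_x=u(x)$. For resolvent functions $u$, the formula is that identity itself. It extends to other smooth functions by approximation. The kink of $|E|$ can be rounded without increasing the slope.

Put $r=(p_x-p_y)/(p_x+p_y)$. Since $|p'/p|\le1/k_BT$, we have $|r|\le|x-y|/2k_BT$. Direct substitution verifies that

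$$
u_x-u_y=r(u_x+u_y)+\tfrac12(p_x+p_y)(1-r^2)(|x|-|y|).
$$

The divided difference in Eq. (26) is therefore at most $(u_x+u_y)/2k_BT+(p_x+p_y)/2$ in absolute value. Integration gives

$$
|\varkappa^{(\alpha)}_{\rm tail}|\le|\Delta\alpha|\Big(\frac1{k_BT}+\frac1{\bar E}\Big),\qquad 
\bar E=\frac{\int p|E|\rho\,dE}{\int p\rho\,dE}. \tag{27}
$$

To see that this is sharp, let $t_h\to0$ with $E_0$ between $E_F$ and the Dirac point. Then $\bar E\to|E_0|$, and the left side tends to the right side with $1/k_BT$ multiplied by $\tanh(|E_F-E_0|/2k_BT)$. This factor approaches one exponentially.

The ratio of a deformation potential to $k_BT$ is familiar from semiconductor piezoresistance [12]. Here it bounds the effect for every level position and hybridization. At 300 K and $|\Delta\alpha|=2.5$ eV, Eq. (25) gives 53, and the first term of Eq. (27) gives 97.

### G. Comparison with experiment

Table I evaluates the formulas for the parameters of Ref. [3]: $t=2.7$ eV, $\beta=3$, $t_h=2t$ and $E_F=-0.23$ eV. These give $L=3.562$ and $I=0.01822\ {\rm eV}^{-1}$.

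**Table I.** Largest gain, in percent per 1% of strain. The last column uses Eqs. (23) and (24). The other columns refer to $T=0$.

| Position | $\Delta\alpha$ (eV) | $Z/I_\phi$, (ii) | $\varkappa_+$, (ii) | $Z/I_\phi$, (i) | $\varkappa_+$, (i) | $\varkappa_+$, (i), 300 K |
|---|---|---|---|---|---|---|
| Top | 0 | $2.75-1.5i$ | 3.1 | $5.85-3i$ | 6.6 | 6.1 |
| Top | −2.5 | $7.46-1.5i$ | 7.6 | $10.55-3i$ | 11.0 | 10.1 |
| Bridge | 0 | $12.66-1.5i$ | 12.7 | $15.83-3.04i$ | 16.2 | 14.7 |
| Bridge | −2.5 | $17.23-1.5i$ | 17.3 | $20.40-3.04i$ | 20.7 | 18.8 |

For example, the entry 14.7 follows from $\Omega^2/I_{\rm br}^2=1.227$, $n/I_{\rm br}=15.79$, $J=-2.89$ and $\langle\ell\rangle=3.08$.

With these parameters, top adatoms stay below the measured 13.4 for every $E_0$, even with the mismatch assumed in Ref. [3]. Bridge adatoms reach it without any mismatch.

No fine tuning is needed. At $T=0$ in case (i), Eq. (14) exceeds 13.4 for $E_0$ between about $-6.4$ and $-5.4$ eV. At the optimum, $E_0\approx-5.7$ eV, the observed width of 15 meV corresponds to $c\approx3.4\times10^{-4}$.

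The advantage grows at lower doping. At $E_F=-0.14$ eV and $T=0$, Eq. (16) gives 7.4 and 14.8 for the two values of $\Delta\alpha$, close to the largest gains of Ref. [3]. The bridge position gives 23.5 and 31.

This comparison does not identify the scatterers in the samples of Ref. [1], and it has three limitations:

- We have omitted corrections in the ratio of $\Gamma$ to the resonance width and in the ratio of $c$ to the carrier number. Both ratios are 0.1–0.3 at the quoted concentration.
- A strain-dependent hybridization replaces $b$ by $b-2\eta$ in the leading term, and $\eta$ is not known.
- Other scattering channels dilute the gain in proportion to their share of the width.

## VI. Conclusions

We have determined how strongly strain can change the Drude width produced by dilute resonant defects. The main results are as follows.

1. For any single-orbital adsorbate, the gain is given by Eq. (14), and its sharp envelope by Eq. (15). The earlier estimate (1) is the leading-logarithm limit for the top position.

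2. Without a mismatch of deformation potentials, the largest gain grows as $t/|E_F|$ for bridge adatoms and as $(t/|E_F|)^3$ for hollow-site adatoms. At the experimental doping and $T=0$, the bridge position improves on the top position by a factor of 2.5 at fixed Drude weight and 4 at fixed carrier number.

3. The law $1/|E_F|$ holds for any finite defect with a simple resonance that couples to the Dirac-point states and has $\Lambda\ne0$.

4. The finite-temperature envelope is Eq. (23). The deformation-potential contribution of top adatoms obeys the sharp ceilings (25) and (27).

For strain modulation of the Drude peak, these results favor adsorbates that bind to both sublattices.

## References

[1] M. Chhikara, I. Gaponenko, P. Paruch, and A. B. Kuzmenko, 2D Mater. **4**, 025081 (2017).

[2] V. O. Shubnyi, S. G. Sharapov, and Y. V. Skrypnyk, Condens. Matter Phys. **21**, 33703 (2018).

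[3] V. O. Shubnyi, Y. V. Skrypnyk, S. G. Sharapov, and V. M. Loktev, Phys. Rev. B **99**, 235421 (2019); arXiv:1903.10363.

[4] S. Irmer, D. Kochan, J. Lee, and J. Fabian, Phys. Rev. B **97**, 075417 (2018); arXiv:1712.08377.

[5] Y. G. Pogorelov, V. M. Loktev, and D. Kochan, arXiv:2005.12643.

[6] D. M. Basko, Phys. Rev. B **78**, 115432 (2008); arXiv:0806.2785.

[7] T. M. Radchenko *et al.*, arXiv:1712.03424.

[8] P. D. Gorman, J. M. Duffy, M. S. Ferreira, and S. R. Power, arXiv:1307.1234.

[9] T. Horiguchi, J. Math. Phys. **13**, 1411 (1972).

[10] J. M. Luttinger and W. Kohn, Phys. Rev. **109**, 1892 (1958).

[11] R. Bhatia, *Matrix Analysis* (Springer, New York, 1997), Chap. V.

[12] C. Herring, Bell Syst. Tech. J. **34**, 237 (1955).
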